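\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bdy{\partial}
\def\dfn#1{{\em #1}}
\DeclareMathOperator{\Int}{int}

\title{Achiral Lefschetz fibrations from branched covers of the $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Etnyre and Fuller that surgery on a single circle turns any closed oriented 4-manifold into an achiral Lefschetz fibration over $S^2$ with a section. The proof uses no contact geometry. We present the manifold as a cover of $S^4$ branched over an orientable immersed surface, using classical immersion theory, and then braid this surface.
\end{abstract}
\maketitle

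\section{Introduction}

By work of Donaldson \cite{Donaldson} and Gompf \cite{GS}, the closed 4-manifolds that carry Lefschetz pencils are the symplectic ones. If critical points of both orientations are permitted, one obtains \emph{achiral} Lefschetz fibrations, which are far more common. Harer \cite{Harer} found one, over the disk, on every oriented 4-dimensional handlebody without 3- and 4-handles. A closed manifold need not have one, $\#_2\, S^1\times S^3$ being an example \cite{GS}, but Etnyre and Fuller showed that one surgery always suffices to produce one. Our purpose is to give a simpler proof of their result.

\begin{Thm}[Etnyre and Fuller 2006, \cite{EF}]\label{main}
Every closed, connected, oriented, smooth $4$-manifold $X$ contains a framed circle, surgery on which yields the total space of an achiral Lefschetz fibration over $S^2$. This fibration has a section, namely the $2$-sphere created by the surgery.
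\end{Thm}

As in \cite{EF}, this has the following consequence.

\begin{Cor}\label{cor}
If $X$ is also simply connected, then $X\# S^2\times S^2$ is an achiral Lefschetz fibration over $S^2$.
\end{Cor}

The proof in \cite{EF} cuts $X$ into two handlebodies, fibers each by Harer's theorem, and then makes the two open books on the common boundary agree. The last step rests on two deep theorems: Eliashberg's classification of overtwisted contact structures \cite{Eliashberg}, and the hard direction of the Giroux correspondence \cite{Giroux}. The related constructions in \cite{Baykur, GayKirby} rely on the same two theorems.

We never compare two open books. Instead we imitate Alexander \cite{Alexander20, Alexander23}, who obtained an open book on a 3-manifold by writing it as a branched cover of $S^3$ and braiding the branch set. In dimension four only orientable surfaces can be braided, so the task is to make $X$ a cover of $S^4$ branched over an \emph{orientable} surface. After choosing some branching to cancel $w_2$ and $p_1$, we get such a map on the complement of a ball from the Smale--Hirsch theorem. To fill in the ball we need one observation (Lemma~\ref{push}): the boundary of a branched immersion into $S^4$ can be made to follow any regular homotopy, at the cost of adding trivial sheets. The other results we quote are also classical. They are the theorems of Alexander and Markov on braids, the Morse-theoretic normal form of a knotted surface, the theorem of Laudenbach and Po\'enaru, and standard facts about characteristic classes.

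The closest earlier work is that of Loi and Piergallini \cite{LoiP}, who built Lefschetz fibrations on 2-handlebodies by braiding branch surfaces, and that of Hughes \cite{Hughes15, Hughes}. Hughes extended their method to obtain broken Lefschetz fibrations on many closed manifolds, provided that an orientable branch surface can be found. The branched covering theorems of Piergallini \cite{Piergallini} and of Iori and Piergallini \cite{IoriP} do not provide orientability, and we do not use them. Breaking a regular homotopy into small outward and inward pushes is an idea from Po\'enaru's work on folded maps \cite{Poenaru}. To the best of our recollection, the idea of using immersion theory to make a parallelizable manifold a branched cover of the sphere is due to Gromov (\emph{cf.} \cite{Gromov}). The stabilization in Lemma~\ref{connected} and the final surgery are as in \cite{EF}.

\section{Lefschetz fibrations with bounded fibers}

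All manifolds are smooth and oriented, and $X$ always denotes a closed connected 4-manifold. An \dfn{achiral Lefschetz fibration} is a map $\pi$ from a compact 4-manifold onto a surface, each critical point of which is an interior point with complex coordinates in which $\pi(z,w)=z^2+w^2$. These coordinates need not respect orientations. A small perturbation puts the critical points on distinct fibers.

We recall the usual description from \cite[Chapter 8]{GS}. A fibration over $D^2$ with fiber $\Sigma$ is given by a word in Dehn twists $D_c^{\pm1}$. The product of the word is the monodromy around $\bdy D^2$, and the total space is $\Sigma\times D^2$ with one 2-handle attached along $c$ for each letter $D_c^{\pm 1}$.

By a \dfn{fibered decomposition} of $X$ we mean a splitting
\[
X=W\cup_{\Gamma\times S^2}(\Gamma\times D^3),
\]
where $\Gamma$ is a nonempty union of circles, together with an achiral Lefschetz fibration $\pi\colon W\to S^2$ that restricts to the projection on $\bdy W=\Gamma\times S^2$. The regular fiber $\Sigma$ then has boundary $\Gamma$. It is connected, because the components of the fibers form a covering space of $S^2$, and this space is connected since $W$ is.

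\begin{Lem}\label{connected}
If $X$ has a fibered decomposition, then it has one in which $\Gamma$ is a single circle.
\end{Lem}

\begin{proof}
Divide $S^2$ into two hemispheres, the upper one containing all the critical values, and divide $D^3$ accordingly. This gives $X=Y_+\cup Y_-$. Here $Y_-\cong\Sigma\times D^2$ is a 1-handlebody, and $Y_+$ is described by a word $\omega$ whose product is isotopic to the identity rel $\bdy\Sigma$.

If $\bdy\Sigma$ is disconnected, form $\Sigma'$ by joining two boundary components with a band, and let $c\subset\Sigma'$ be a simple closed curve that runs over the band once. Let $Y_+'$ and $Y_-'$ be the fibrations over the disk with fiber $\Sigma'$ and words $\omega D_c$ and $D_c^{-1}$. Their monodromies are inverse rel boundary, so they form a fibered decomposition of a closed manifold $X'=Y_+'\cup Y_-'$ with one circle fewer. In each half the 2-handle along $c$ cancels the 1-handle coming from the band, so $Y'_\pm\cong Y_\pm$. Every diffeomorphism of the boundary of a 4-dimensional 1-handlebody extends over the handlebody \cite{LP}. Hence $X'\cong X$, and we repeat.
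\end{proof}

\section{Braided surfaces}

Write $S^4=(D^2\times S^2)\cup(S^1\times D^3)$, and let $p\colon D^2\times S^2\to S^2$ be the projection. A \dfn{nodal surface} is a closed oriented immersed surface $B\subset S^4$, possibly disconnected, whose only multiple points are transverse double points. It is \dfn{braided} if it lies in the interior of $D^2\times S^2$ and $p|_B$ is a local diffeomorphism away from finitely many points, each of which has complex coordinates $(u,v)$, of either orientation, in which
\begin{align}
B&=\{v=0\}, & p&=u^2+v, \qquad\text{or}\label{tangency}\\
B&=\{uv=0\}, & p&=u+v.\label{node}
\end{align}

\begin{Thm}[Viro and Kamada, \cite{Kamada94, Kamada99, KamadaBook}]\label{braid}
Every nodal surface in $S^4$ is ambient isotopic to a braided one.
\end{Thm}

\begin{proof}
For completeness we give the reduction to classical braids, following Kamada. View $S^4$ as $S^3\times[0,1]$ capped off by two balls $D^2\times D_\pm$. Closed braids lie in the solid torus $D^2\times S^1\subset S^3$, the complement of a neighborhood of their axis, and the base of $p$ is $D_-\cup (S^1\times[0,1])\cup D_+$.

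We use the normal form of a surface; see \cite{KamadaBook}, and \cite[Section 2.2]{HKM} for the immersed case. After an isotopy, $B$ consists of a cobordism between two unlinks $L_\pm$, capped off by boundary-parallel disks. The cobordism is given by oriented band moves and crossing changes in disjoint balls of $S^3$. The isotopy class of $B$ does not depend on the choice of the boundary-parallel disks.

Position each ball so that the two arcs of $L_-$ in it are parallel strands running positively around the axis, and so that the move inserts one half twist (for a band) or two (for a crossing change). Alexander's procedure \cite{Alexander23}, applied to the arcs outside the balls, now makes $L_-$ and $L_+$ closed braids simultaneously. By Markov's theorem \cite{Birman}, each is related to a trivial closed braid by braid isotopies, stabilizations and destabilizations. Realize a stabilization as the birth of a small meridian of the axis, followed by the insertion of a half twist joining it to the braid, and a destabilization as the reverse. The birth and the saddle cancel. So these two sequences of moves, together with the standard disks for the trivial braids, give boundary-parallel disks for $L_\pm$, which we use as the caps.

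Take the births and deaths at distinct points of the axis. The rest of the movie avoids the axis, so we can push all births to the beginning and all deaths to the end. Then $B$ consists of disks $\{x_j\}\times D_\pm$ and a movie of closed braids, whose steps are braid isotopies and insertions of $k=1$ or $2$ half twists of either sign. On the trace of a braid isotopy $p$ is a local diffeomorphism. An insertion is traced out by the curve $x^2=y^k$, with $p=y$, or by its mirror image. For $k=1$ the coordinates $(u,v)=(x,y-x^2)$ give \eqref{tangency}, and for $k=2$ the coordinates $(u,v)=\frac12(y+x,y-x)$ give \eqref{node}.
\end{proof}

\section{Branched immersions and characteristic classes}

A \dfn{formal immersion} of a manifold $V$ is a fiberwise injective bundle map $TV\to TS^4$. We need two cases of the basic theorem on immersions.

\begin{Thm}[Smale and Hirsch 1959, \cite{Smale, Hirsch}; see also \cite{EM}]\label{SH}
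\leavevmode
\begin{enumerate}
\item[(a)] Let the compact $4$-manifold $V$ be obtained from a compact $4$-manifold $V_0$, possibly empty, by attaching handles of index at most $3$. A formal immersion of $V$ that is the differential of an immersion near $V_0$ is homotopic, rel $V_0$, to the differential of an immersion $V\to S^4$.
\item[(b)] Two immersions $S^3\to S^4$ are regularly homotopic if their differentials are homotopic through formal immersions.
\end{enumerate}
\end{Thm}

We will allow our maps to branch according to two \dfn{models} $q\colon N\to N'$. In both, $N$ and $N'$ are regular neighborhoods of oriented surfaces $C$ and $C'$, called the \dfn{cores}, and $q$ is a squaring map.

\smallskip
(A) Let $\nu$ be a Hermitian line bundle over a closed oriented surface $C=C'$. Let $N$ and $N'$ be the unit disk bundles of $\nu$ and $\nu^2=\nu\otimes\nu$, and set $q(v)=v\otimes v$.

\smallskip
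(B) For $0<r<1$, let $P_r$ be the complex surface with boundary obtained from
\[
\{(z,w)\in\C^2 : |z|\le1,\ |w|\le 1,\ |zw|\le r\}
\]
by gluing the face $|z|=1$ to the face $|w|=1$ by $(z,w)\mapsto(z^2w,1/z)$. The function $t=zw$ is well defined on $P_r$. The core is its zero set, a sphere with one positive double point. Being a fiber of $t$, the core has homological self-intersection $0$. Thus $P_r$ is the familiar fishtail neighborhood, and it embeds in a 4-ball as a regular neighborhood of an immersed sphere with one positive double point. The map $q(z,w)=(z^2,w^2)$ commutes with the gluing, and so defines a map of degree $4$ from $N=P_r$ to $N'=P_{r^2}$. We also allow the mirror image of this model, in which the orientations of both $N$ and $N'$ are reversed.

\smallskip
In each model $q^{-1}(C')=C$, and $q$ is an orientation preserving local diffeomorphism off $C$. We may shrink $N$ and $N'$ towards their cores whenever convenient. The manifold $N'$ is built from handles of index at most $2$, and it is spin because $C'\cdot C'$ is even. Finally, $q$ induces an isomorphism on $H^1(\,\cdot\,;\Z_2)$. In (B) this holds because $q$ acts on the core $\C P^1/(0\sim\infty)$ by $z\mapsto z^2$, which preserves the loop formed by the positive real axis.

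Let $W$ be a compact 4-manifold. A smooth map $f\colon W\to S^4$ is a \dfn{branched immersion} if there are finitely many models $q_i\colon N_i\to N_i'$, with the $N_i$ disjointly embedded in $\Int W$ preserving orientation, such that
\begin{itemize}
\item $f|_{N_i}=g_i\circ q_i$ for some immersion $g_i\colon N_i'\to S^4$, and
\item $f$ is an orientation preserving immersion off the cores $C_i$.
\end{itemize}

The standard stabilization of branched covers applies to such maps. Let $\Delta\subset\Int W$ be a 3-ball that misses the cores and is embedded by $f$. Cut $W$ along $\Delta$, cut a copy of $S^4$ along $f(\Delta)$, and glue each side of one cut to the opposite side of the other. Each cut amounts to removing an open 4-ball, so the result is $W\# S^4\cong W$. The map $f$ and the identity of $S^4$ fit together to give a new branched immersion, with one more model of type (A), whose core is the 2-sphere $\bdy\Delta$. We call this \dfn{adding a sheet} along $\Delta$. It is all that is needed for the key lemma.

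\begin{Lem}\label{push}
Let $W$ be a compact $4$-manifold with boundary $M$. If an immersion $M\to S^4$ extends to a branched immersion of $W$, then so does every immersion regularly homotopic to it.
\end{Lem}

\begin{proof}
Let $e\colon M\to S^4$ be any immersion. Thicken it to an orientation preserving immersion $G\colon M\times[-1,1]\to S^4$, where $M\times[-1,1]$ is oriented like a collar of $\bdy W$ whose second coordinate $s$ increases outwards. If the thickening is thin enough, $M$ is covered by the interiors of finitely many closed 3-balls $U_j$ such that $G$ embeds each $U_j\times[-1,1]$. For a smooth function $\lambda\colon M\to(-1,1)$ put $e_\lambda(x)=G(x,\lambda(x))$. We claim that if one $e_\lambda$ extends to a branched immersion of $W$, then every $e_\mu$ does.

The claim implies the lemma. Indeed, each immersion $C^1$-close to $e$ is some $e_\lambda$ composed with a diffeomorphism of $M$ isotopic to the identity. So every $e$ has a neighborhood in which either all immersions extend or none do, and extendability is constant along a regular homotopy.

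Suppose then that $f$ extends $e_\lambda$. Near $M$ the map $f$ lifts through the local diffeomorphism $G$. Since both maps preserve orientation, the lift identifies a collar of $M$ in $W$ with a region $\{\lambda(x)-2\delta\le s\le\lambda(x)\}$, on which $f=G$. If $\mu\ge\lambda$, we attach the region $\{\lambda(x)\le s\le\mu(x)\}$ to $W$ and extend $f$ by $G$. So the boundary can always be pushed outwards.

Next suppose that $\mu\le\lambda$ and that $\lambda-\mu$ is supported in the interior of one $U_j$. The collar may be too thin to let us push inwards, so we first add a sheet along
\[
\Delta=\{(x,\lambda(x)-\delta): x\in U_j\}.
\]
A path going down from the boundary through $\Delta$ now enters the new copy of $S^4$, and this copy contains the embedded set $G(U_j\times[-1,1])$. Hence the new $W$ contains the whole column
\[
\{(x,s): x\in\Int U_j,\ -1<s\le\lambda(x)\}.
\]
The part above $\Delta$ lies in the old collar and the part below $\Delta$ lies in the new sheet. The column misses the cores, and the new map equals $G$ on it. Remove $\{\mu(x)<s\le\lambda(x)\}$ from the column. What remains is diffeomorphic to $W$, by stretching in the $s$ direction, and carries a branched immersion extending $e_\mu$.

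For arbitrary $\mu$, first push outwards to a constant $c<1$ larger than both $\lambda$ and $\mu$. By a partition of unity, $c-\mu$ is a sum of nonnegative functions supported in the interiors of the $U_j$. Subtracting these one at a time proves the claim.
\end{proof}

We now decide where to branch. Given disjointly embedded models $N_i\subset X$, let $E$ be the oriented rank 4 bundle on $X$ that equals $q_i^*TN_i'$ over $N_i$ and $TX$ off the cores, the two being identified over $N_i\setminus C_i$ by $dq_i$. A branched immersion with these models would give $E\cong f^*TS^4$, so we want $E$ to be stably trivial.

\begin{Lem}\label{trivial}
The models $N_i\subset X$ can be chosen so that $E\oplus\R$ is trivial.
\end{Lem}

\begin{proof}
It is enough to arrange $w_2(E)=0$ and $p_1(E)=0$. The first condition makes $E\oplus\R$ trivial off a ball, and the remaining obstruction, in $\pi_3(SO(5))=\Z$, is detected by $p_1$. We use three standard facts \cite{GS}: the class $w_2(X)$ is dual to a connected oriented embedded surface $C$; such a surface has $C\cdot C\equiv\sigma(X)\pmod 2$; and $p_1(X)=3\sigma(X)$.

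Begin with one model of type (A), a tubular neighborhood $N$ of $C$. Using a connection on the normal bundle $\nu$, and omitting pullbacks from the notation, we have $TN=TC\oplus\nu$ and $q^*TN'=TC\oplus\nu^2$. At $v\in N$ the map $dq$ is the identity on $TC$ and multiplication by $2v$ on $\nu$. Let $L$ be the line bundle that is $\nu$ over $N$ and trivial elsewhere, glued by the tautological section $v$. Its Chern class is dual to $C$. Both $E\oplus L$ and $TX\oplus L^2$ are obtained by gluing $TC\oplus\nu\oplus\nu^2$ over $N$ to $TX\oplus\C$ over the complement. If we trivialize $\nu$ and $\nu^2$ along $\bdy N$ by $v$ and $v\otimes v$, the two gluing maps differ by a constant element of the connected group $GL_2(\C)$. Hence $E\oplus L\cong TX\oplus L^2$. It follows that
\[
w_2(E)=0,\qquad p_1(E)=p_1(X)+3\,C\cdot C=3\bigl(\sigma(X)+C\cdot C\bigr)\in 6\Z.
\]

Now add a model of type (B) inside a small ball disjoint from the previous models. As $E$ changes only over a ball, $w_2(E)$ is unaffected. We show that $p_1(E)$ drops by $6$. The holomorphic vector field $\xi=z\bdy_z-w\bdy_w$ is well defined on $P_r$ and tangent to the fibers of $t$. Its only zero is at the double point and has index $1$. Off the core, complete $\xi$ to a complex framing $\tau=(\xi,\eta)$ with $dt(\eta)=t$. The choices of $\eta$ form a convex set. Relative to $\tau$ on the boundary, $TP_r$ has $c_2=1$. It also has $c_1^2=0$, since the intersection form of $P_r$ vanishes. So its relative Pontryagin number is $c_1^2-2c_2=-2$.

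Since $dq(\xi)=2\xi$ and $t\circ q=t^2$, the framing $dq(\tau)$ is homotopic to $q^*\tau$. As $q$ has degree $4$, replacing $TN$ by $q^*TN'$ changes $p_1$ by $4(-2)-(-2)=-6$. The mirror image model changes it by $+6$. Finitely many of these therefore make $p_1(E)=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f\colon X\to S^4$ be a branched immersion, as provided by Proposition~\ref{exists} below. Perturb the immersions $g_i$ slightly, away from $\bdy N_i'$, so that $B=\bigcup g_i(C_i')$ is a nodal surface. Over $S^4\setminus B$ the map $f$ is a proper local diffeomorphism, hence a finite covering. By Theorem~\ref{braid} we may assume, after composing $f$ with a diffeomorphism of $S^4$, that $B$ is braided. Then $f^{-1}(S^1\times D^3)=\Gamma\times D^3$ for a finite covering $\Gamma\to S^1$. Set
\[
W=f^{-1}(D^2\times S^2),\qquad \pi=p\circ f\colon W\to S^2 .
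\]
On $\bdy W=\Gamma\times S^2$ the map $\pi$ is the projection.

We check the critical points of $\pi$. There are none off the cores. Near a smooth point of a core, $f$ maps the core diffeomorphically to a sheet of $B$, and $p$ is a local diffeomorphism on each sheet except at the points \eqref{tangency}. So if $x$ is critical, either $b=f(x)$ is of the form \eqref{tangency}, or $x$ is the double point of a model (B) and $b$ is of the form \eqref{node}. In both cases $b=g_i(y)$ for a unique index $i$ and a unique $y\in C_i'$. The model supplies coordinates at $y$, which $g_i$ carries to coordinates $(u',v')$ at $b$. In these, $B$ is $\{v'=0\}$ or $\{u'v'=0\}$, and near each point of $q_i^{-1}(y)$ the map $f$ is given by
\[
(u',v')=(z,w^2)\qquad\text{or}\qquad(u',v')=(z^2,w^2),
\]
respectively.

We may assume that $(u',v')$ agrees near $b$ with the coordinates $(u,v)$ of \eqref{tangency} or \eqref{node}. To see this, note that we are free to conjugate $u'$ or $v'$, and in the second case to interchange them. So the transition map $\phi$ can be taken to preserve the orientation of $\C^2$, and each sheet of $B$ with its orientation. The germs $\phi(s\,\cdot)/s$ join $\phi$ to its linear part, which is joined to the identity by linear maps, all preserving the sheets. Cutting off the vector field that generates this isotopy gives a diffeomorphism of $(S^4,B)$, supported near $b$, that matches the two charts. We compose $f$ with it. In both cases we now have
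\[
\pi(z,w)=z^2+w^2 .
\]

Thus $X=W\cup(\Gamma\times D^3)$ is a fibered decomposition. By Lemma~\ref{connected} we may replace it by one in which $\Gamma$ is a single circle, framed by the product structure. Surgery on this circle gives $W\cup_{S^1\times S^2}(D^2\times S^2)$. The projection $D^2\times S^2\to S^2$ extends $\pi$ to an achiral Lefschetz fibration of this closed manifold, and $\{0\}\times S^2$ is a section.
\end{proof}

It remains to construct $f$.

\begin{Prop}\label{exists}
Every closed, connected, oriented $4$-manifold $X$ has a branched immersion into $S^4$.
\end{Prop}

\begin{proof}
Choose models as in Lemma~\ref{trivial}. An orthonormal trivialization of $E\oplus\R$ sends the unit vector of the summand $\R$ to a point of $S^4\subset\R^5$, and sends the fiber of $E$ to the tangent space at that point. So it determines a fiberwise isomorphism $F\colon E\to TS^4$, which we take to preserve orientation.

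Since $N_i'$ is spin and has the homotopy type of a 2-complex, $TN_i'\oplus\R$ is trivial. Over a 2-complex, the homotopy classes of oriented trivializations of a trivial rank 5 bundle form a torsor over $H^1(\,\cdot\,;\Z_2)$, and $q_i$ induces an isomorphism on this group. Hence $F|_{N_i}$ is homotopic to the pullback of a formal immersion of $N_i'$. By Theorem~\ref{SH}(a), it is then homotopic to the pullback of $dg_i$ for an immersion $g_i\colon N_i'\to S^4$. Extending these homotopies over $X$, we may assume that $F$ equals this pullback on each $N_i$. Off the cores we have $E=TX$. There $F$ is a formal immersion, and it equals $d(g_i\circ q_i)$ on $N_i\setminus C_i$.

Let $D\subset X$ be a 4-ball disjoint from the $N_i$, and put $X_0=X\setminus\Int D$. Shrink the $N_i$ slightly. The manifold $X_0\setminus\bigcup\Int N_i$ is a connected cobordism from $\bigcup\bdy N_i$ to the nonempty boundary $\bdy D$, so it has a handle decomposition without 4-handles. By Theorem~\ref{SH}(a), with $V_0$ a collar of $\bigcup\bdy N_i$, the maps $g_i\circ q_i$ extend to a branched immersion $f_0\colon X_0\to S^4$ whose differential along $\bdy D$ is homotopic to $F$.

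Let $\iota\colon D\to S^4$ be an orientation preserving embedding. Since $D$ is contractible, $F|_D$ is homotopic to $d\iota$. By Theorem~\ref{SH}(b), $f_0|_{\bdy D}$ is therefore regularly homotopic to $\iota|_{\bdy D}$. Lemma~\ref{push} now gives a branched immersion $f_1\colon X_0\to S^4$ that equals $\iota$ on $\bdy D$. Both $f_1$ and $\iota$ preserve orientation, so they send the two sides of $\bdy D$ to opposite sides of $\iota(\bdy D)$. After reparametrizing a collar of $\bdy X_0$, they fit together to form a branched immersion of $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Surgery on a circle in the simply connected manifold $X$ gives the connected sum of $X$ with an $S^2$-bundle over $S^2$, and the new sphere $S$ is a fiber of this bundle. If $X$ is not spin, the two bundles give diffeomorphic results \cite[Section 5.2]{GS}. If $X$ is spin and the bundle were twisted, then $S$ would be characteristic. This is impossible, since a regular fiber of our fibration has square zero and meets $S$ once.
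\end{proof}

The corresponding statement for $X\# S^2\widetilde\times S^2$ also appears in \cite{EF}. It is not part of Theorem~\ref{main}, and the argument above yields it only when $X$ is not spin.

\begin{thebibliography}{99}

\bibitem{Alexander20} J.~W. Alexander, \emph{Note on Riemann spaces}, Bull. Amer. Math. Soc. \textbf{26} (1920), 370--372.

\bibitem{Alexander23} J.~W. Alexander, \emph{A lemma on systems of knotted curves}, Proc. Nat. Acad. Sci. U.S.A. \textbf{9} (1923), 93--95.

\bibitem{Baykur} R.~\.I. Baykur, \emph{K\"ahler decomposition of 4-manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1239--1265.

\bibitem{Birman} J.~S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton Univ. Press, 1974.

\bibitem{Donaldson} S.~K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999), 205--236.

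\bibitem{Eliashberg} Y. Eliashberg, \emph{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. \textbf{98} (1989), 623--637.

\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{EF} J.~B. Etnyre and T. Fuller, \emph{Realizing 4-manifolds as achiral Lefschetz fibrations}, Int. Math. Res. Not. (2006); arXiv:math/0510008.

\bibitem{GayKirby} D.~T. Gay and R. Kirby, \emph{Constructing Lefschetz-type fibrations on four-manifolds}, Geom. Topol. \textbf{11} (2007), 2075--2115.

\bibitem{Giroux} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), Vol. II, 405--414.

\bibitem{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Gromov} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

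\bibitem{Harer} J. Harer, \emph{Pencils of curves on 4-manifolds}, Ph.D. thesis, University of California, Berkeley, 1979.

\bibitem{Hirsch} M.~W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959), 242--276.

\bibitem{Hughes15} M.~C. Hughes, \emph{Braiding link cobordisms and non-ribbon surfaces}, arXiv:1305.2973.

\bibitem{Hughes} M.~C. Hughes, \emph{Constructing broken Lefschetz fibrations from handle decompositions}, arXiv:1511.08917.

\bibitem{HKM} M. Hughes, S. Kim and M. Miller, \emph{Band diagrams of immersed surfaces in 4-manifolds}, arXiv:2108.12794.

\bibitem{IoriP} M. Iori and R. Piergallini, \emph{4-manifolds as covers of the 4-sphere branched over non-singular surfaces}, Geom. Topol. \textbf{6} (2002), 393--401.

\bibitem{Kamada94} S. Kamada, \emph{Alexander's and Markov's theorems in dimension four}, Bull. Amer. Math. Soc. \textbf{31} (1994), 64--67.

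\bibitem{Kamada99} S. Kamada, \emph{Unknotting immersed surface-links and singular 2-dimensional braids by 1-handle surgeries}, Osaka J. Math. \textbf{36} (1999), 33--49.

\bibitem{KamadaBook} S. Kamada, \emph{Braid and knot theory in dimension four}, Math. Surveys Monogr. 95, Amer. Math. Soc., 2002.

\bibitem{LP} F. Laudenbach and V. Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

\bibitem{LoiP} A. Loi and R. Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. \textbf{143} (2001), 325--348.

\bibitem{Piergallini} R. Piergallini, \emph{Four-manifolds as 4-fold branched covers of $S^4$}, Topology \textbf{34} (1995), 497--508.

\bibitem{Poenaru} V. Po\'enaru, \emph{On regular homotopy in codimension 1}, Ann. of Math. \textbf{83} (1966), 257--265.

\bibitem{Smale} S. Smale, \emph{The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. \textbf{69} (1959), 327--344.

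\end{thebibliography}
\end{document}
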